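\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\scc}{$\sigma$-closed\,$*$\,ccc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Strong Axiom A and Baumgartner's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We examine the theorem of Asper\'o, Friedman, Mota and Sabok
  according to which a forcing embeds into a $\sigma$-closed forcing
  followed by a ccc one exactly when it satisfies strong Axiom A. One
  direction of this equivalence is false. We construct in ZFC a tree
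  which satisfies strong Axiom A and has no such embedding. We give a
  short proof of the other direction, and show that the equivalence
  holds for a diagonal form of Axiom A.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Baumgartner's Axiom A \cite{baumgartner} is a common generalization of
the countable chain condition and of $\sigma$-closure. It holds for
every iteration $R*\dot Q$ in which $R$ is $\sigma$-closed and $\dot Q$
is forced to be ccc. Call a forcing \textit{embeddable into \scc} if,
up to forcing-equivalence, it embeds completely into such an
iteration. Baumgartner conjectured that all Axiom A forcings have this
property. It was verified for many tree forcings by Groszek and Jech
\cite{groszek:jech} and for large classes of idealized forcings by
Zapletal \cite{zapletal}. Further history can be found in \cite{afms}.

Building on Ishiu's analysis of Axiom A \cite{ishiu}, Asper\'o,
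Friedman, Mota and Sabok \cite{afms} defined \textit{strong Axiom A},
which requires a single ordering to witness Axiom A in all products
with $\sigma$-closed forcings. Their main result on the conjecture
\cite[Theorem 1.3]{afms} states that strong Axiom A is equivalent to
embeddability into \scc.

Our aim was to simplify the proof of this equivalence. This cannot be
done at full strength, because the statement is false.

\begin{theorem}\label{counterexample}
  There is a forcing notion $P$ which satisfies strong Axiom A, adds
  no reals, and is not embeddable into \scc.
\end{theorem}

No hypothesis beyond ZFC is needed. The forcing $P$ adds a club whose
points are labelled with natural numbers, in such a way that the labels
tend to infinity along each ladder, from a fixed system, that the club
contains. For every ladder system this forcing satisfies strong Axiom
A. If the ladders come from a diamond sequence, then no \scc\ extension
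contains such a club.

We then prove what can be retained. The implication from embeddability
to strong Axiom A is true. It becomes an equivalence if the products
are replaced with one particular suborder of a product. We call the
resulting property \textit{diagonal Axiom A} (Definition
\ref{def:diagonal}).

\begin{theorem}\label{characterization}
  For a forcing notion $P$, the two conditions below are equivalent,
  and they imply that $P$ satisfies strong Axiom A:
  \begin{itemize}
  \item[(i)] $P$ satisfies diagonal Axiom A,
  \item[(ii)] $P$ is embeddable into \scc.
  \end{itemize}
\end{theorem}

This is a more modest characterization than the one claimed in
\cite{afms}, since diagonal Axiom A amounts to the countable chain
condition for a canonical quotient of $\ro(P)$. The refutation of
Baumgartner's original conjecture in \cite[Corollary 1.4]{afms} uses
only the true implication, so it stands. Theorem \ref{counterexample}
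gives another refutation. The results of \cite{afms} on bounded forcing
axioms do not depend on the equivalence and are not treated here.

Several of our ingredients are known. Shooting a club against a
guessing sequence goes back to Shelah \cite{shelah} and is also used in
\cite[Section 2]{afms}. Lemma \ref{diamond} is a case of the
two-cardinal diamond theorem of Donder and Matet \cite{donder:matet}.
We include a proof by a standard game argument, of the kind used for
Shelah's black boxes and in \cite{foreman:magidor}. Lemma
\ref{guessing} adapts the well-known preservation of $\Diamond$ by
$\sigma$-closed forcing, and Lemma \ref{closed} is modelled on the
limit step in the construction of a special Aronszajn tree. In Theorem
\ref{characterization}, the quotient imitates the usual decomposition
of Mathias forcing, and the derivation of strong Axiom A is a shortened
form of the argument in \cite{afms}.

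Theorem \ref{counterexample} is proved in Section \ref{sec:example} and
Theorem \ref{characterization} in Section \ref{sec:diagonal}. Section
\ref{sec:questions} lists two questions.

\subsection{Remark}

All definitions and numbers quoted from \cite{afms} are those of the
arXiv version; we have not compared them with the journal text. The
proof given there has a gap in Sublemma 3.5. Axiom A for a product
$R\times P$ yields a pair $(\sigma,p')$, where $\sigma$ is a countable
subset of $P$, and then $\sigma\cup\{p'\}$ is used as an extension of
$\sigma$ in $R$. By the definition of $R$, this requires $\sigma$ to be
predense below $p'$. The two coordinates of a product are extended
independently, and nothing guarantees this relation between them.

\section{Strong Axiom A and labelled clubs}
\label{sec:example}

Forcing notions are quasi-orders, and two of them are
\textit{forcing-equivalent} if their regular open algebras are
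isomorphic. We use the following definitions from
\cite[Section 3]{afms}.

\begin{definition}
  A forcing $(P,\leq)$ satisfies \textit{uniform Axiom A via} an
  ordering $\leq_0$ if
  \begin{itemize}
  \item $q\leq_0p$ implies $q\leq p$,
  \item $(P,\leq_0)$ is $\sigma$-closed,
  \item for every antichain $A\subseteq P$ and every $p\in P$, some
    $q\leq_0p$ is compatible with only countably many members of $A$.
  \end{itemize}
  It satisfies \textit{strong Axiom A} if some forcing-equivalent $P'$
  carries an ordering $\leq_0$ such that $S\times P'$ satisfies uniform
  Axiom A via $\leq_S\times\leq_0$ whenever $S$ is $\sigma$-closed.
\end{definition}

Put $\lambda=(2^{\aleph_0})^+$ and let $[\lambda]^\omega$ be the set of
countably infinite subsets of $\lambda$. A \textit{ladder} on
$a\in[\lambda]^\omega$ is a family of proper subsets of $a$ which is
well-ordered by inclusion and has union $a$. Fix a ladder $\C_a$ on
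each $a\in[\lambda]^\omega$. Until Lemma \ref{guessing}, the choice of
ladders plays no role.

\begin{definition}
  A \textit{labelled chain} is a function $x$ into $\omega$ whose
  domain is a countable subset of $[\lambda]^\omega$, well-ordered by
  inclusion and closed under nonempty unions. Its \textit{top} is
  $\tp(x)=\bigcup\dom x$. We say that $x$ is \textit{bad at}
  $a\in\dom x$ if
  $$\C_a\subseteq\dom x\quad\mbox{and}\quad
  x\mbox{ is constant on a cofinal subset of }\C_a.$$
  The forcing $P$ consists of the labelled chains which are nowhere
  bad. We put $y\leq x$ if $x$ is the restriction of $y$ to an initial
  segment of $\dom y$.
\end{definition}

Say that $x$ \textit{omits} $b$ if $b\notin\dom x$. Note the following
two facts.
\begin{itemize}
\item[(a)] If $x$ omits a set $b\subseteq\tp(x)$, then so does every
  extension of $x$.
\item[(b)] If $x\in P$, $\tp(x)\subsetneq a\in[\lambda]^\omega$ and
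  $k<\omega$, then $x\cat(a,k)=x\cup\{(a,k)\}$ is in $P$.
\end{itemize}
For (b), observe that some member of $\C_a$ is not contained in
$\tp(x)$ and is therefore omitted by $x\cat(a,k)$.

Let $P'$ consist of the nonempty countable sets $t\subseteq P$ whose
members all have the same top, denoted by $\tp(t)$. Put $t'\leq t$ if
each member of $t'$ extends a member of $t$. The map $x\mapsto\{x\}$ is
an isomorphism of $P$ with a dense subset of $P'$, so the two forcings
are equivalent.

\begin{definition}
  Let $x\in P$ and $k<\omega$. A set $v\in P'$ of proper extensions of
  $x$ is a \textit{$k$-fan over $x$} if, whenever $y\in v$,
  $b\in\dom y\setminus\dom x$ and $y(b)<k$, some member of $v$ omits
  $b$.

  For $t,t'\in P'$ write $t'<_0t$ if $t'\leq t$ and $t'$ includes a
  $k$-fan over $x$ for all $x\in t$ and $k<\omega$. Write $t'\leq_0t$
  if $t'<_0t$ or $t'=t$.
\end{definition}

Thus in a fan, any new point with a small label can be avoided by
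passing to another member. Note that $t'<_0t$ implies
$\tp(t)\subsetneq\tp(t')$.

The relation $<_0$ is transitive. To see this, let $v$ be a $k$-fan
over $x$, and for $y\in v$ let $v(y)$ be a $k$-fan over $y$, all the
$v(y)$ having the same top. It is enough to show that
$\bigcup_{y\in v}v(y)$ is a $k$-fan over $x$. Let $z\in v(y)$,
$b\in\dom z\setminus\dom x$ and $z(b)<k$. If $b\notin\dom y$, then a
member of $v(y)$ omits $b$. If $b\in\dom y$, then some $y'\in v$ omits
$b$, and by (a) so do the members of $v(y')$.

\begin{lemma}\label{closed}
  The ordering $\leq_0$ is $\sigma$-closed.
\end{lemma}

\begin{proof}
  It suffices to consider a sequence $t_0>_0t_1>_0\cdots$. Put
  $a=\bigcup_m\tp(t_m)$. For all $n,k<\omega$ and $x\in t_n$ we will
  find a $k$-fan over $x$, with top $a$, each member of which extends a
  member of every $t_m$. The union of these countably many fans is then
  $<_0$-below every $t_n$.

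  Fix $n$, $k$ and $x$. Let $v_n=\{x\}$. Given $v_m\subseteq t_m$,
  choose for each $y\in v_m$ a $(k+m)$-fan $v(y)\subseteq t_{m+1}$ over
  $y$, and let $v_{m+1}=\bigcup_{y\in v_m}v(y)$. By a \textit{branch}
  we mean a labelled chain
  $$z=\bigcup_{m\geq n}y_m\cup\{(a,k)\},\qquad\mbox{where }y_n=x
  \mbox{ and }y_{m+1}\in v(y_m)\mbox{ for all }m\geq n.$$
  Every $y\in v_m$ is extended by a branch, and a branch can be bad
  only at $a$.

  We claim that every $y\in v_m$ is extended by a branch $z_y\in P$.
  Take any branch $z$ extending $y$, given by
  $\langle y_l:l\geq n\rangle$. If $z\notin P$, then $z$ has a constant
  value $j$ on a cofinal subset of $\C_a$. This subset has union $a$,
  so it has a member $b\in\dom y_{l+1}\setminus\dom y_l$ for some
  $l>\max(m,j)$. Since $v(y_l)$ is a $(k+l)$-fan and
  $y_{l+1}(b)=j<k+l$, some $y'\in v(y_l)$ omits $b$. Any branch
  extending $y'$ extends $y$, and by (a) it omits $b\in\C_a$. Hence it
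  is in $P$, which proves the claim.

  The countable set $w=\{z_y:y\in\bigcup_{m\geq n}v_m\}$ is the required
  fan. Indeed, let $z\in w$ be given by $\langle y_l:l\geq n\rangle$,
  and let $b\in\dom z\setminus\dom x$ with $z(b)<k$. Then $b\neq a$, so
  $b\in\dom y_{l+1}\setminus\dom y_l$ for some $l$. Some $y'\in v(y_l)$
  omits $b$, and hence so does $z_{y'}\in w$.
\end{proof}

\begin{lemma}\label{dense}
  Let $S$ be $\sigma$-closed and let $D\subseteq S\times P$ be dense
  and open. For every $(s,t)\in S\times P'$ there are $s'\leq s$ and
  $t'<_0t$ with $\{s'\}\times t'\subseteq D$.
\end{lemma}

\begin{proof}
  Treat the countably many $x\in t$ one after another, strengthening
  the $S$-coordinate along the way. First extend $x$ to some $y_x$ so
  as to enter $D$. Then choose $b_x\in[\lambda]^\omega$ properly
  containing $\tp(y_x)$, and extend $x\cat(b_x,0)$ to some $z_x$ so as
  to enter $D$ again. As $S$ is $\sigma$-closed, we end with one
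  $s'\leq s$ such that $(s',y_x),(s',z_x)\in D$ for all $x\in t$. Every
  member of $\dom z_x\setminus\dom x$ contains $b_x$, so
  $$\dom y_x\cap\dom z_x=\dom x.$$

  Choose $a\in[\lambda]^\omega$ properly containing
  $\bigcup_{x\in t}\tp(z_x)$. The pair
  $$\{y_x\cat(a,k),\ z_x\cat(a,k)\}$$
  is a $k$-fan over $x$, because the only new point common to both
  domains is $a$, and its label is $k$. Let $t'$ be the union of these
  pairs over $x\in t$ and $k<\omega$.
\end{proof}

These two lemmas will give strong Axiom A. To rule out an embedding we
need to choose the ladders well.

\begin{lemma}\label{diamond}
  There are functions $F_a:\omega\times a^{<\omega}\to a$, for
  $a\in[\lambda]^\omega$, such that every function
  $F:\omega\times\lambda^{<\omega}\to\lambda$ extends some $F_a$.
\end{lemma}

\begin{proof}
  We regard a function $\omega\times X^{<\omega}\to X$ as a countable
  list of finitary operations on $X$. A \textit{pattern} is a structure
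  $\tau=(\omega,\prec,f)$, where $\prec$ is a well-ordering and $f$ is
  such a list. There are $2^{\aleph_0}$ patterns, so we can assign to
  them pairwise disjoint stationary sets $E_\tau\subseteq\lambda$ of
  ordinals of cofinality $\omega$. If $\sup a\in E_\tau$ and
  $(\omega,\prec)\cong(a,<)$, let $F_a$ be the copy of $f$ under the
  unique isomorphism. In all other cases let $F_a$ be arbitrary.

  Fix $F$. For each pattern $\tau$ consider the following game. In
  round $n<\omega$, Player I plays $\nu_n<\lambda$ and Player II
  answers with $\alpha_n<\lambda$. Player II wins if $\alpha_n>\nu_n$
  for all even $n$ and $n\mapsto\alpha_n$ is an embedding of $\tau$
  into $(\lambda,<,F)$. A loss for II is visible after finitely many
  rounds, so the game is determined by the Gale--Stewart theorem.

  Suppose that I has a winning strategy for every $\tau$. Choose
  distinct ordinals $\alpha_n<\lambda$ as follows. For even $n$, take
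  $\alpha_n$ above the $2^{\aleph_0}$ many moves which these strategies
  prescribe after $\alpha_0,\dots,\alpha_{n-1}$. Use the odd $n$, with
  bookkeeping, to make $\{\alpha_n:n<\omega\}$ closed under $F$. Then
  $n\mapsto\alpha_n$ is an embedding of some pattern $\tau$, and it
  defeats the strategy for $\tau$, a contradiction.

  So II has a winning strategy for some $\tau$. Take $\nu\in E_\tau$
  closed under this strategy, and let I play an increasing sequence
  cofinal in $\nu$. The set $a$ of the answers of II has supremum
  $\nu$, and with the structure induced by $<$ and $F$ it is a copy of
  $\tau$. Thus $F$ extends $F_a$.
\end{proof}

In a generic extension, a \textit{filtration} is a continuous, strictly
increasing sequence $\langle b_\xi:\xi<\omega_1\rangle$ of countably
infinite sets whose union is the ordinal $\lambda$.

\begin{lemma}\label{guessing}
  The ladders $\C_a$ can be chosen so that the following holds in every
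  $\sigma$-closed extension. For each filtration
  $\langle b_\xi:\xi<\omega_1\rangle$ and each club
  $C\subseteq\omega_1$ there is $\delta\in C$ with
  $\C_{b_\delta}=\{b_\xi:\xi<\delta\}$.
\end{lemma}

\begin{proof}
  For each $a$ fix a bijection $e_a:\omega\to a$ and define $h_a$ on
  $a$ by $h_a(e_a(n))=F_a(0,e_a\rest(n+1))$. Let
  $$\C_a=\bigl\{\{\alpha\in a:h_a(\alpha)\leq\xi\}:
  \xi<\omega_1\bigr\}\setminus\{a\}$$
  if this is a ladder on $a$, and let $\C_a$ be any ladder otherwise.

  Let $R$ be $\sigma$-closed and let $r\in R$ force that
  $\langle\dot b_\xi:\xi<\omega_1\rangle$ is a filtration and $\dot C$
  is a club. We may assume that $\dot C$ consists of limit ordinals.
  Let $\dot h(\alpha)$ name the least $\xi$ with $\alpha\in\dot b_\xi$.
  Starting from $r_\emptyset=r$, choose for each
  $u=u'\cat\alpha\in\lambda^{<\omega}$ a condition $r_u\leq r_{u'}$, an
  ordinal $\delta_u<\omega_1$ and ordinals $F(i,u)<\lambda$ such that
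  $r_u$ forces
  $$\dot h(\alpha)=F(0,u),\qquad\delta_u\in\dot C,\qquad
  \alpha\in\dot b_{\delta_u}=\{F(i,u):1\leq i<\omega\}.$$
  This is possible because $R$ adds no countable sets of ordinals. Put
  $F(i,\emptyset)=0$.

  By Lemma \ref{diamond}, $F$ extends some $F_a$. In particular, $a$ is
  closed under $F$. Let $r'$ be a lower bound of the conditions
  $r_{e_a\rest n}$, and let $\delta=\sup_{n\geq1}\delta_{e_a\rest n}$.
  Then $r'$ forces
  $$\delta\in\dot C,\qquad
  \dot b_\delta=\bigcup_{n\geq1}\dot b_{\delta_{e_a\rest n}}=a,\qquad
  \dot h\rest a=h_a.$$
  So $r'$ forces $\{\alpha\in a:h_a(\alpha)\leq\xi\}$ to be
  $\dot b_\xi$ for $\xi<\delta$ and $a$ for $\xi\geq\delta$. Since
  $\delta$ is a limit ordinal, the first case in the definition of
  $\C_a$ applies, and $r'$ forces $\C_a=\{\dot b_\xi:\xi<\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
  Define $P$ from the ladders of Lemma \ref{guessing}.

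  We first verify strong Axiom A. Let $S$ be $\sigma$-closed. The
  ordering $\leq_S\times\leq_0$ refines that of $S\times P'$, and it is
  $\sigma$-closed by Lemma \ref{closed}. Given an antichain
  $A\subseteq S\times P'$, let $D$ be the set of $(s,y)\in S\times P$
  such that $(s,\{y\})$ is compatible with at most one member of $A$.
  This set is dense and open. Given $(s,t)$, take $(s',t')$ from Lemma
  \ref{dense}. A condition compatible with $(s',t')$ is compatible with
  $(s',\{y\})$ for some $y\in t'$. As $t'$ is countable, $(s',t')$ is
  compatible with only countably many members of $A$.

  Next, let $x\in P$ and let $D_n\subseteq P$ be dense and open for
  $n<\omega$. Lemma \ref{dense} with trivial $S$ gives
  $\{x\}=t_0>_0t_1>_0\cdots$ with $t_{n+1}\subseteq D_n$. Any member of
  a lower bound of this sequence extends $x$ and lies in every $D_n$.
  Hence $P$ adds no reals.

  Finally, suppose that $P$ is embeddable into \scc. Then there are a
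  $\sigma$-closed extension $V[G]$ and a ccc extension $V[G][K]$ of it
  which contains a filter $H$ that is $P$-generic over $V$. Put
  $X=\bigcup H$. By (b) and genericity, $\bigcup\dom X=\lambda$. Every
  member of $\dom X$ has countably many predecessors and $\omega_1$ is
  preserved, so the increasing enumeration of $\dom X$ is a filtration.

  Since ccc forcing preserves cardinals, $|\lambda|=\aleph_1$ already
  in $V[G]$. Take a filtration $\langle b_\xi:\xi<\omega_1\rangle$ in
  $V[G]$. Any two filtrations agree on a club, and by the ccc every
  club of $\omega_1$ in $V[G][K]$ contains a club from $V[G]$. After
  thinning out the filtration in $V[G]$, we may therefore assume that
  $$b_\xi\in\dom X\quad\mbox{for all }\xi<\omega_1.$$

  In $V[G][K]$ choose $j<\omega$ such that $Y=\{\xi:X(b_\xi)=j\}$ is
  uncountable. The set of limit points of $Y$ contains a club
  $C\in V[G]$. Lemma \ref{guessing}, applied in $V[G]$, gives
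  $\delta\in C$ with $\C_{b_\delta}=\{b_\xi:\xi<\delta\}$. Take
  $x\in H$ with $b_\delta\in\dom x$. Then
  $\C_{b_\delta}\subseteq\dom x$, and $x$ has the value $j$ on a
  cofinal subset of $\C_{b_\delta}$. So $x$ is bad at $b_\delta$,
  contrary to $x\in P$.
\end{proof}

Outside Lemma \ref{diamond} we used only that $\lambda$ is uncountable.
Under $\Diamond$ that lemma holds for $\lambda=\omega_1$, and we obtain
a counterexample of size $\aleph_1$.

\section{Diagonal Axiom A and embeddability into \scc}
\label{sec:diagonal}

If $\leq_0$ witnesses uniform Axiom A for a forcing $P'$, then
$(P',\leq_0)$ is itself a $\sigma$-closed forcing. We consider the part
of its product with $\ro(P')$ on which the two coordinates stay
compatible. When we speak of compatibility with an element of
$\ro(P')$, a condition stands for its image in that algebra.

\begin{definition}\label{def:diagonal}
  Let $P'$ satisfy uniform Axiom A via $\leq_0$ and let $B=\ro(P')$.
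  The \textit{diagonal} of $(P',\leq_0)$ is the set
  $$\Delta=\{(p,b)\in P'\times B:\mbox{every }q\leq_0p
  \mbox{ is compatible with }b\},$$
  ordered by $\leq_0\times\leq_B$. A forcing $P$ satisfies
  \textit{diagonal Axiom A} if there are such $P'$ and $\leq_0$, with
  $P'$ forcing-equivalent to $P$, for which $\Delta$ satisfies uniform
  Axiom A via ${\leq_0}\times{=}$.
\end{definition}

The next lemma is standard; its forward direction also appears in
\cite[Section 3]{afms}.

\begin{lemma}\label{iteration}
  Let $R$ be $\sigma$-closed and let $E$ be dense in $R*\dot Q$. Then
  $\dot Q$ is forced to be ccc if and only if, for every antichain
  $A\subseteq E$ and every $r\in R$, there is $r'\leq r$ such that
  $(r',1)$ is compatible with only countably many members of $A$.
\end{lemma}

\begin{proof}
  If $\dot Q$ is forced to be ccc, then
  $\{(s,\dot q)\in A:s\in\dot G\}$ is forced to be countable, since
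  distinct members have incompatible second coordinates. Any $r'\leq r$
  deciding this set works.

  Conversely, let $r$ force that
  $\langle\dot q_\xi:\xi<\omega_1\rangle$ is a sequence of pairwise
  incompatible conditions. Choose a maximal antichain
  $A_\xi\subseteq E$ below each $(r,\dot q_\xi)$. Then
  $\bigcup_\xi A_\xi$ is an antichain, and for each $r'\leq r$ the
  condition $(r',1)$ is compatible with a member of every $A_\xi$.
\end{proof}

In the setting of Definition \ref{def:diagonal}, let $\dot Q_0$ be the
$(P',\leq_0)$-name for the suborder
$$\{b\in B:b\mbox{ is compatible with every member of }\dot G\}$$
of $B$. A condition $p$ forces $b\in\dot Q_0$ exactly when
$(p,b)\in\Delta$. Hence $\Delta$ is dense in $(P',\leq_0)*\dot Q_0$. By
Lemma \ref{iteration}, $\Delta$ satisfies uniform Axiom A via
${\leq_0}\times{=}$ if and only if $\dot Q_0$ is forced to be ccc.

\begin{proof}[Proof of Theorem \ref{characterization}]
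  (i)$\Rightarrow$(ii). Let $P'$ and $\leq_0$ witness (i). As just
  observed, $(P',\leq_0)*\dot Q_0$ is a \scc\ iteration. Since
  $\dot Q_0$ is upward closed in $B$, its generic filter $\dot K$ is a
  filter on $B$. We show that $\dot K$ is forced to meet every maximal
  antichain $A\in V$ of $B$.

  Let $(p,b)\in\Delta$. Take $p_0\leq_0p$ and
  $\{a_n:n<\omega\}\subseteq A$ with $p_0\leq\bigvee_na_n$. Suppose
  that $(q,b\wedge a_n)\notin\Delta$ for all $q\leq_0p_0$ and all $n$.
  Then we can choose $p_{n+1}\leq_0p_n$ incompatible with
  $b\wedge a_n$. A $\leq_0$-lower bound of the $p_n$ is incompatible
  with $b$, contrary to $(p,b)\in\Delta$. So $(p,b)$ has an extension
  $(q,b\wedge a_n)\in\Delta$, and this forces $a_n\in\dot K$.

  Thus $b\mapsto[\![b\in\dot K]\!]$ is a complete homomorphism from $B$
  to $\ro(\Delta)$. It is injective: if $b\neq0$ and $p\leq b$, then
  $(p,b)$ is in $\Delta$ and forces $b\in\dot K$.

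  (ii)$\Rightarrow$(i). Let $B=\ro(P)$ be a complete subalgebra of
  $\ro(R*\dot Q)$, where $R$ is $\sigma$-closed and $\dot Q$ is forced
  to be ccc. For $u\in R*\dot Q$ let $\pi(u)$ be the least element of
  $B$ above $u$. An element of $B$ is compatible with $u$ exactly when
  it is compatible with $\pi(u)$. Let $P'$ be the set $R*\dot Q$,
  quasi-ordered by $\pi(u)\leq\pi(u')$. The range of $\pi$ is dense in
  $B$, so $P'$ is forcing-equivalent to $P$. Put
  $(r',\dot q')\leq_0(r,\dot q)$ if $r'\leq r$ and $\dot q'$ is the
  same name as $\dot q$. This ordering is $\sigma$-closed and refines
  that of $P'$.

  We first show that $\leq_0$ witnesses strong Axiom A. Let $S$ be
  $\sigma$-closed. After forcing with $R$ it is still $\sigma$-closed,
  so it preserves the ccc of $Q$: a descending $\omega_1$-sequence in
  $S$ deciding the members of a new uncountable antichain would produce
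  an old one. Hence $S\times(R*\dot Q)$ is dense in the \scc\ iteration
  $(S\times R)*\dot Q$.

  Let $A\subseteq S\times P'$ be an antichain. Replace each
  $(s,u)\in A$ by $\{s\}\times W_u$, where $W_u$ is a maximal antichain
  of $R*\dot Q$ below $\pi(u)$. These sets are disjoint, and their union
  $A^*$ is an antichain in $S\times(R*\dot Q)$. By Lemma
  \ref{iteration}, every condition has a
  $(\leq_S\times\leq_0)$-extension $(s',u')$ compatible with only
  countably many members of $A^*$. If $(s',u')$ is compatible in
  $S\times P'$ with $(s,u)\in A$, then $u'\wedge\pi(u)\neq0$, so
  $(s',u')$ is compatible in $S\times(R*\dot Q)$ with a member of
  $\{s\}\times W_u$. This happens for only countably many $(s,u)\in A$.
  So $P$ satisfies strong Axiom A. Taking $S$ trivial, we see that $P'$
  satisfies uniform Axiom A via $\leq_0$.

  It remains to show that $\dot Q_0$ is forced to be ccc. A generic
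  filter on $(P',\leq_0)$ has the form $G\times\{\dot q\}$ with $G$
  generic for $R$. In $V[G]$, let $\dot H$ be the $Q$-name for the
  induced generic filter on $B$, and for $b\in B$ put
  $$j(b)=(\dot q/G)\wedge[\![b\in\dot H]\!]\in\ro(Q).$$
  By the forcing theorem, $j(b)=0$ if and only if $(r,\dot q)$ is
  incompatible with $b$ for some $r\in G$. So
  $Q_0=\{b\in B:j(b)\neq0\}$. Since $j(b\wedge c)=j(b)\wedge j(c)$, the
  map $j$ sends incompatible elements of $Q_0$ to disjoint nonzero
  elements of $\ro(Q)$. Therefore $Q_0$ is ccc.
\end{proof}

\section{Further questions}
\label{sec:questions}

The ZFC example of Section \ref{sec:example} collapses
$(2^{\aleph_0})^+$, and its ladders are obtained from the axiom of
choice. This suggests two questions.

\begin{question}
  Does \textnormal{ZFC} prove that some forcing of size at most
  $2^{\aleph_0}$ satisfies strong Axiom A and is not embeddable into
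  \scc?
\end{question}

\begin{question}
  Does strong Axiom A imply embeddability into \scc\ for the definable
  idealized forcings studied in \cite{zapletal}?
\end{question}

\begin{thebibliography}{9}

\bibitem{afms}
D.~Asper\'o, S.-D. Friedman, M.~A. Mota and M.~Sabok,
\emph{Bounded forcing axioms and Baumgartner's conjecture},
arXiv:1102.2275. Published as \emph{Baumgartner's conjecture and
bounded forcing axioms}, Ann. Pure Appl. Logic \textbf{164} (2013),
1178--1186.

\bibitem{baumgartner}
J.~E. Baumgartner, \emph{Iterated forcing}, in: Surveys in Set Theory,
London Math. Soc. Lecture Note Ser. 87, Cambridge University Press,
1983, 1--59.

\bibitem{donder:matet}
H.-D. Donder and P.~Matet, \emph{Two cardinal versions of diamond},
Israel J. Math. \textbf{83} (1993), 1--43.

\bibitem{foreman:magidor}
M.~Foreman and M.~Magidor, \emph{Mutually stationary sequences of sets
and the non-saturation of the non-stationary ideal on
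$P_\kappa(\lambda)$}, Acta Math. \textbf{186} (2001), 271--300.

\bibitem{groszek:jech}
M.~Groszek and T.~Jech, \emph{Generalized iteration of forcing},
Trans. Amer. Math. Soc. \textbf{324} (1991), 1--26.

\bibitem{ishiu}
T.~Ishiu, \emph{$\alpha$-properness and Axiom A},
Fund. Math. \textbf{186} (2005), 25--37.

\bibitem{shelah}
S.~Shelah, \emph{Proper and Improper Forcing}, second edition,
Springer, 1998.

\bibitem{zapletal}
J.~Zapletal, \emph{Forcing Idealized}, Cambridge Tracts in Mathematics
174, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
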